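\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\Beta}{Beta}
\allowdisplaybreaks

\title{Uncertainty and Time Need Not Encourage Experimentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In a geometrically discounted bandit, an optimal arm remains optimal if it becomes less known while its mean is held fixed.
This paper determines when that principle holds in the finite-horizon two-armed Bernoulli bandit with beta priors: it holds if and only if the horizon is at most three.
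Moreover, against every beta arm it fails at infinitely many horizons.
We also show that a longer horizon can turn the decision-maker away from the less-known arm, and that the optimal arm can alternate with the parity of the horizon arbitrarily many times.
Either monotonicity property would have implied Berry's (1972) conjecture, which itself remains open.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A physician choosing a treatment, a firm setting a price, and a worker picking an occupation all learn about an alternative only by trying it.
Each therefore weighs what an alternative is expected to pay now against what trying it would teach.

Two principles are commonly used to describe this choice.
The first concerns \emph{uncertainty}: holding its expected payoff fixed, the less is known about an alternative, the stronger the case for trying it.
The second concerns \emph{time}: the longer the horizon, the stronger the case for the less-known alternative.
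Both have formal support.
\citet{GW} proved the first for Bernoulli arms with beta priors under geometric discounting.
With a finite horizon, both hold when one of the two alternatives is perfectly known \citep{BF85,YuD,YuE}.

The classical problem with two unknown arms and a finite horizon has resisted such results.
There, each principle contains as a special case a conjecture of \citet{Berry}: of two arms with the same mean, it is optimal to start with the less-known one.
The first principle yields the conjecture by starting from two identical arms, and the second by starting from a horizon of one.
To our knowledge, neither principle has been proved or refuted in this setting.

This paper refutes both and finds the horizon at which each first fails.
We begin with uncertainty.
Call it a \emph{reversal} when a beta arm goes from strictly optimal to strictly suboptimal because its prior weight is lowered, with its mean and the other arm unchanged.
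No reversal exists at horizons one, two, or three, and reversals exist at every horizon from four on (Theorem~\ref{thm:weight}).
They do not require an unusual competing arm.
Whatever the beta prior on that arm, the uniform prior included, reversals occur at infinitely many horizons (Theorem~\ref{thm:every}).

The reason is that uncertainty about an arm can be worth more when the arm is held in reserve.
Consider a novel arm and an established one.
If the decision-maker starts with the established arm, the value of trying the novel arm falls with every period that passes.
It can fall so quickly that no run of bad news induces a switch, and then nothing learned about the established arm is ever used.
If she starts with the novel arm, she may come to know it well and abandon it by a narrow margin.
Bad news about the established arm then sends her back.
Thus uncertainty about the established arm raises only the value of starting with its competitor.

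Next we consider time.
If the less-known arm is optimal at horizon one or two, it is optimal at the following horizon.
This fails in passing from three to four.
In fact, for every $N$ there are two arms, one of whose priors is a posterior of the other's, such that at horizons $2,\dots,N$ the less-known arm is optimal exactly when the horizon is odd (Theorem~\ref{thm:horizon}).
These priors are not beta, but they belong to the class in which \citet{Berry} posed his conjecture.

Our results do not decide Berry's conjecture, because the two arms have different means in all our examples.
They show that neither of the two comparative statics that would explain it is true in general.

\subsection{Related Literature}

The paper connects to work on comparative statics in bandits and on the finite-horizon two-armed problem.

\paragraph{Comparative Statics in Bandits.}
Under geometric discounting, the index theorem of \citet{GJ} reduces the choice among arms to comparisons of each arm with a known one.
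\citet{GW} show that the index of a beta or normal arm decreases in its prior weight.
For finite horizons, the comparison with a known arm was studied by \citet{BJK} and \citet{BF79}.
The closest work to ours is \citet{YuD,YuE}.
Yu proves that the \emph{value} of a bandit decreases in the prior weight of each arm, for every discount sequence.
He deduces that the break-even value against a known arm decreases as well under regular discounting, as \citet{CB} had conjectured.
We show that this monotonicity does not pass from the value to the \emph{choice} between two unknown arms.

\paragraph{Two Unknown Arms and a Finite Horizon.}
\citet{Berry} introduced the recursion for the advantage of an arm that we use throughout, and proved the stay-with-a-winner rule.
\citet{Joshi} published a proof of Berry's conjecture, but later work regards the conjecture as open even for beta priors \citep{YuD,YuE}.
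\citet{Jacko} surveys the problem.
It is well known that index rules need not be optimal with a finite horizon \citep{BF85,Lattimore}.
Our results add that the optimal rule can respond to uncertainty in the opposite direction from the rule based on break-even values.

\paragraph{Methods.}
The proof of Theorem~\ref{thm:every} forces the decision-maker to stop by means of a posterior concentration bound that is uniform over sample paths.
Such bounds go back to \citet{DF}, and \citet{Goncalves} uses them to bound optimal stopping times.
We prove the version we need directly.
Our estimate of the break-even value uses a strategy based on runs of successes, as in \citet{BCZHS}.
The proof of Theorem~\ref{thm:horizon} perturbs a problem with two-point priors, in which myopic play is optimal \citep{Feldman,Berry}.

\section{The Two-Armed Bandit}
\label{sec:model}

\subsection{Setup}

\paragraph{Arms and Beliefs.}
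There are two arms, with independent unknown success probabilities $\theta_A$ and $\theta_B$.
Given these, all pulls are independent Bernoulli trials.
We identify the arms with their priors $A$ and $B$ on $[0,1]$, and denote the prior means by $x,y\in(0,1)$.
The posteriors after a success and after a failure are $\sigma A$ and $\phi A$.
The random posterior after one pull is $A'$, which equals $\sigma A$ with probability $x$ and $\phi A$ otherwise.
We write $X_k$ and $Y_k$ for the posterior means after $k$ pulls of $A$ and of $B$.
A known arm is a point mass $\delta_y$.

The beta prior with \emph{mean} $y$ and \emph{weight} $t>0$ is
\[
B(y,t):=\Beta\bigl(ty,\,t(1-y)\bigr).
\]
It converges weakly to $\delta_y$ as $t\to\infty$.
Its lowest posterior mean after $k$ pulls is $yt/(t+k)$.

\paragraph{Objective.}
The decision-maker pulls one arm in each of $n$ periods and maximizes the expected number of successes.
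Let $V_n(A,B)$ be the maximum, and let $Q_n(A,B)$ be the maximum when the first pull must be on the arm listed first.
Thus $V_0=0$ and
\[
Q_n(A,B)=x+\E\,V_{n-1}(A',B),\qquad V_n(A,B)=\max\{Q_n(A,B),Q_n(B,A)\}.
\]
The \emph{advantage} of $A$ is $\Delta_n(A,B):=Q_n(A,B)-Q_n(B,A)$.
Arm $A$ is optimal at horizon $n$ if $\Delta_n(A,B)\ge0$, and strictly optimal if the inequality is strict.
We write $z^+=\max\{z,0\}$.

\subsection{Preliminaries}

The next proposition collects standard facts.

\begin{proposition}
\label{prop:basic}
\begin{enumerate}
\item[(1)] $Q_n$ and $\Delta_n$ are continuous under weak convergence of the priors.
Moreover, $\Delta_1(A,B)=x-y$ and, for $n\ge2$,
\begin{equation}
\label{eq:rec}
\Delta_n(A,B)=\E\,\Delta_{n-1}^+(A',B)-\E\,\Delta_{n-1}^+(B',A).
\end{equation}
\item[(2)] There is a break-even value $\Lambda_n(A)$ such that, against $\delta_y$, arm $A$ is optimal if and only if $y\le\Lambda_n(A)$, and $\delta_y$ is optimal if and only if $y\ge\Lambda_n(A)$.
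In the latter case $V_n(A,\delta_y)=ny$.
\item[(3)] If $n\ge2$ and $y\le\Lambda_n(A)$, then $y\le\Lambda_{n-1}(\sigma A)$.
\item[(4)] $\Lambda_n(A)$ is continuous in $A$ and is at least $x$.
If $y\le\Lambda_n(A)$, then
\begin{equation}
\label{eq:info}
y-x\le(n-1)\,\E(\theta_A-y)^+ .
\end{equation}
\end{enumerate}
\end{proposition}

Part (2) is due to \citet{BJK} and \citet{BF79}; see also \citet[Section~5]{YuE}.
Part (3) is the stay-with-a-winner rule \citep{BJK,Berry}.
Parts (1) and (4), and all later statements not proved in the text, are proved in the Appendix.

\section{Uncertainty and Choice}
\label{sec:weight}

This section asks whether an optimal beta arm stays optimal when its weight is lowered.
We first give a sufficient condition for this to fail, then determine the horizons at which it can fail, and finally show that it fails against every beta arm.

\begin{definition}
There is a \emph{reversal} against $A$ at horizon $n$ if there are $y\in(0,1)$ and $0<t<\bar t$ such that
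\[
\Delta_n\bigl(B(y,\bar t),A\bigr)>0>\Delta_n\bigl(B(y,t),A\bigr).
\]
\end{definition}

\subsection{The Value of an Arm in Reserve}

\paragraph{Stopping Paths.}
Fix a beta prior $A$, a horizon $n$, and a known arm $\delta_y$.
A \emph{stopping path} of length $j\in\{1,\dots,n-2\}$ is a sequence $A_0=A,A_1,\dots,A_j$ with $A_{i+1}\in\{\sigma A_i,\phi A_i\}$ such that
\[
y\le\Lambda_{n-i}(A_i)\quad\text{for }0\le i<j,\qquad\text{and}\qquad y\ge\Lambda_{n-j}(A_j).
\]
Along such a path it is optimal to pull $A$ for $j$ periods and then to switch to the known arm.

\begin{lemma}
\label{lem:reserve}
Let $A$ be a beta prior, $y=\Lambda_n(A)$, and $B=B(y,t)$.
Suppose that
\begin{enumerate}
\item[(a)] $\Delta_{n-k}(B_k,A)\ge0$ for every $k\in\{1,\dots,n-1\}$ and every posterior $B_k$ of $B$ after $k$ pulls;
\item[(b)] some stopping path $A_0,\dots,A_j$ satisfies $\mean(A_j)>yt/(t+n-j-1)$.
\end{enumerate}
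Then there is a reversal against $A$ at horizon $n$.
\end{lemma}

Condition (a) says that a decision-maker who starts with $B$ never wants to try $A$.
Condition (b) says that one who starts with $A$ may abandon it at a mean that the mean of $B$ can later fall below.

\begin{proof}
By (a), after a first pull of $B$ it is optimal to pull $B$ throughout.
Hence $Q_n(B,A)=ny$.

Against $\delta_y$ there is always an optimal strategy that ignores the outcomes of the known arm, and it earns the same expected payoff against $B$.
Therefore $V_m(C,B)\ge V_m(C,\delta_y)$ for every prior $C$ and every $m$.
We claim that the inequality is strict along the stopping path.
At its end, with $m=n-j\ge2$, we have $V_m(A_j,\delta_y)=my$.
Pulling $B$ for $m-1$ periods and then the arm with the higher mean earns
\[
(m-1)y+\E\max\{Y_{m-1},\mean(A_j)\},
\]
which exceeds $my$ by (b).
If the inequality is strict at $A_{i+1}$, then $Q_{n-i}(A_i,B)>Q_{n-i}(A_i,\delta_y)=V_{n-i}(A_i,\delta_y)$, because $A_{i+1}$ follows $A_i$ with positive probability.
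Backward induction gives $Q_n(A,B)>V_n(A,\delta_y)=ny$, so $\Delta_n(B,A)<0$.

By \eqref{eq:info}, $y<1$.
Take $\tilde y$ slightly above $y$.
By continuity $\Delta_n(B(\tilde y,t),A)<0$, while $\Delta_n(\delta_{\tilde y},A)>0$ because $\tilde y>\Lambda_n(A)$.
By continuity again, $\Delta_n(B(\tilde y,\bar t),A)>0$ for all large $\bar t$.
\end{proof}

To verify (a) we will use a bound that involves only the means.

\begin{lemma}
\label{lem:odds}
If $y/(1-y)\ge m\,x/(1-x)$, then $\Delta_m(B,A)\ge0$.
If $A=x\delta_1+(1-x)\delta_0$, then $\Lambda_m(A)$ is the solution $y$ of $y/(1-y)=m\,x/(1-x)$.
\end{lemma}

\subsection{The Horizons at Which Monotonicity Holds}

\begin{theorem}
\label{thm:weight}
\begin{enumerate}
\item[(i)] Let $n\le3$, let $A$ be a beta prior, and let $t<\bar t$.
If $B(y,\bar t)$ is optimal against $A$ at horizon $n$, then so is $B(y,t)$.
\item[(ii)] For every $n\ge4$ there is a reversal against some beta prior at horizon $n$.
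\end{enumerate}
\end{theorem}

Part (i) is proved in the Appendix.
For part (ii) we let $A$ have a very small weight, so that its first pull is nearly conclusive.
Its break-even value then falls quickly as the horizon shortens, which gives (a).
After a run of successes and one failure it becomes an ordinary arm that is abandoned by a small margin, which gives (b).

\begin{proof}[Proof of part (ii)]
Let $r=n-3\ge1$ and $d=n-\frac12$.
Since $d<2r+2$, we can choose $c$ with
\begin{equation}
\label{eq:window}
\frac cd>\frac{r(2r+3)}{2r+2}\qquad\text{and}\qquad\frac c{d+1}<r .
\end{equation}
Define $x$ by $n\,x/(1-x)=c/d$.
For $s>0$ let $A=B(x,s)$, $y=\Lambda_n(A)$, $t=c+d$, and $B=B(y,t)$.
As $s\to0$, the prior $A$ converges to $x\delta_1+(1-x)\delta_0$.
By Lemma~\ref{lem:odds} and the continuity of $\Lambda_n$, we have $y\to c/(c+d)$, and so $B\to\Beta(c,d)$.
We check the hypotheses of Lemma~\ref{lem:reserve} for small $s$.

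For (a), the odds of the lowest posterior mean of $B$ after $k$ pulls converge to $c/(d+k)$.
For $1\le k\le n-1$ we have $d>n-k$, which is equivalent to $nd>(n-k)(d+k)$.
Thus
\[
\frac c{d+k}>\frac{(n-k)c}{nd}=(n-k)\frac x{1-x},
\]
and Lemma~\ref{lem:odds} gives (a) for small $s$.

For (b), take $r$ successes followed by one failure, so that $j=n-2$.
Proposition~\ref{prop:basic}(3) gives $y\le\Lambda_{n-i}(A_i)$ for $i\le r$.
As $s\to0$, the posterior $A_j$ converges to $\Beta(r,1)$, whose first two moments are $\mu_1=r/(r+1)$ and $\mu_2=r/(r+2)$.
The break-even value of $\Beta(r,1)$ at horizon two solves $\mu_1-\Lambda+(\mu_2-\mu_1\Lambda)=0$, so its odds are
\[
\frac{\mu_1+\mu_2}{1-\mu_2}=\frac{r(2r+3)}{2r+2}.
\]
The first inequality in \eqref{eq:window} therefore gives $y>\Lambda_2(A_j)$ for small $s$, and we have a stopping path.
Finally, the odds of $\mean(A_j)$ converge to $r$, and those of $yt/(t+1)$ converge to $c/(d+1)$.
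The second inequality in \eqref{eq:window} gives (b).
\end{proof}

\begin{remark}
For a numerical illustration, let $n=4$, $A=\Beta(0.01,0.031)$, and $y=0.551273$.
Then $B(y,20)$ is strictly optimal and $B(y,8.3)$ is strictly suboptimal.
The advantages involved are small, between $10^{-6}$ and $10^{-5}$ in absolute value.
\end{remark}

\subsection{Reversals against Every Beta Arm}

The preceding construction uses a competing arm of small weight.
The next result shows that this feature is not needed.

\begin{theorem}
\label{thm:every}
For every beta prior $A$, there are reversals against $A$ at infinitely many horizons.
\end{theorem}

Fix $A=\Beta(a,b)$ and write $\lambda_n:=1-\Lambda_n(A)$ and $\alpha:=1/(1+b)\in(0,1)$.
The proof rests on three lemmas.
The first gives the rate at which the break-even value approaches one.

\begin{lemma}
\label{lem:rate}
There are constants $c_1,c_2>0$ such that $c_1n^{-\alpha}\le\lambda_n\le c_2n^{-\alpha}$ for all $n\ge1$.
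\end{lemma}

The second says that, once half of the horizon has been spent on $A$, a small shortfall in its mean is enough to abandon it, whatever the sample path.

\begin{lemma}
\label{lem:stop}
Fix $\gamma\in(0,1)$.
For all large $n$, every posterior $C$ of $A$ after $j$ pulls, with $n/2\le j<n$ and $\mean(C)\le\Lambda_n(A)-\gamma\lambda_n$, satisfies $\Lambda_{n-j}(C)<\Lambda_n(A)$.
\end{lemma}

The third produces a path on which $A$ is abandoned by a small margin while much of the horizon remains.

\begin{lemma}
\label{lem:path}
Fix $\gamma\in(0,1)$.
For all large $n$, with $y=\Lambda_n(A)$, there is a stopping path of length $j\le3n/4$ such that $\mean(A_j)\ge y-2\gamma\lambda_n$.
\end{lemma}

It remains to verify condition (a) of Lemma~\ref{lem:reserve}, which concerns a problem with two unknown arms.
We avoid solving that problem by arguing by contradiction: if there are no reversals, an unknown arm is optimal whenever a known arm with the same mean is strictly optimal.

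\begin{proof}[Proof of Theorem~\ref{thm:every}]
Suppose there is no reversal against $A$ at any horizon greater than $n_0$.
Let $\kappa=\alpha/2$.
By Lemma~\ref{lem:rate}, the positive sequence $\lambda_mm^\kappa$ tends to zero.
Hence there are arbitrarily large $n$ such that $\lambda_mm^\kappa\ge\lambda_nn^\kappa$ for all $m\le n$.
Take such an $n>n_0$, large enough for the estimates below, and put
\[
\lambda=\lambda_n,\qquad y=1-\lambda,\qquad t=\frac n{\kappa\lambda},\qquad B=B(y,t).
\]

For $1\le k\le n-1$, the choice of $n$ gives $\lambda_{n-k}\ge\lambda(1-k/n)^{-\kappa}\ge\lambda(1+\kappa k/n)$.
Every posterior $B_k=B(z,t+k)$ of $B$ after $k$ pulls therefore satisfies
\[
z\ge\frac{yt}{t+k}>y-\frac kt=1-\lambda\Bigl(1+\frac{\kappa k}n\Bigr)\ge\Lambda_{n-k}(A).
\]
So $\delta_z$ is strictly optimal against $A$ at horizon $n-k$, and by continuity so is $B(z,\bar t)$ for all large $\bar t$.
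If $n-k>n_0$, the absence of reversals implies $\Delta_{n-k}(B_k,A)\ge0$.
If $n-k\le n_0$, the same conclusion follows from Lemma~\ref{lem:odds}, because $z>1-2\lambda$ and $\lambda$ is small when $n$ is large.
This is condition (a).

Apply Lemma~\ref{lem:path} with $\gamma=\kappa/30$.
For large $n$ we have $n-j-1\ge n/5$, and so
\[
\frac{yt}{t+n-j-1}\le\frac y{1+\kappa\lambda/5}\le y-\frac{\kappa\lambda}{10}<y-\frac{\kappa\lambda}{15}\le\mean(A_j).
\]
This is condition (b).
Lemma~\ref{lem:reserve} now gives a reversal at horizon $n>n_0$, a contradiction.
\end{proof}

\section{Time and Choice}
\label{sec:horizon}

We now hold the priors fixed and vary the horizon.

\subsection{Ordering Arms by Information}

\begin{definition}
Arm $A$ is \emph{less known} than arm $B$ if $B$ has a quasi-concave density with respect to $A$.
\end{definition}

The definition covers the two cases of interest.
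If $B$ is the posterior of $A$ after $i$ successes and $j$ failures, the density is proportional to $\theta^i(1-\theta)^j$, which is quasi-concave.
Pairs of this form belong to the class considered by \citet{Berry}, in which both priors are obtained by updating a common measure.
If $A$ and $B$ are beta priors and the weight of $A$ is at most that of $B$, the density has the same form with real exponents satisfying $i+j\ge0$.
It is then single-peaked or monotone.

\begin{theorem}
\label{thm:horizon}
\begin{enumerate}
\item[(i)] Let $A$ be less known than $B$, and let $n\in\{1,2\}$.
If $A$ is optimal at horizon $n$, then it is optimal at horizon $n+1$.
\item[(ii)] For every $N\ge4$ there are a prior $A$ on three points and a posterior $B$ of $A$, after finitely many observations, with the following property.
For $2\le n\le N$, arm $A$ is strictly optimal if $n$ is odd, and arm $B$ is strictly optimal if $n$ is even.
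\end{enumerate}
\end{theorem}

Part (i) is proved in the Appendix.
The rest of this section proves part (ii).

\subsection{Alternation}

\paragraph{A Myopic Benchmark.}
Fix $0<\ell<h<1$, and for $p\in(0,1)$ let $\pi_p:=p\delta_h+(1-p)\delta_\ell$.
Posteriors of such priors have the same form.
We need the strict version of the classical optimality of myopic play.

\begin{lemma}
\label{lem:myopic}
If $p>p'$, then $\Delta_n(\pi_p,\pi_{p'})>0$ for every $n\ge1$.
\end{lemma}

Near two identical arms of this kind, the decision-maker pulls one arm until the belief about it falls below the prior, and then does the same with the other.
The order of these two spells matters only if the horizon ends before both are over.
The advantage can thus be computed from the distribution of the length of a spell.

\paragraph{Spells.}
For a Bernoulli sequence with success probability $\theta$, let $\tau$ be the first time at which failures outnumber successes, and let $q_\theta(k):=\Prob_\theta(\tau>k)$.
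The time $\tau$ is odd whenever it is finite, and this is the source of the alternation.
Put
\[
S_k:=\sum_{j=0}^kq_\ell(j)\,q_h(k-j),\qquad T:=\sum_{j=0}^{N+1}q_\ell(j).
\]

\begin{lemma}
\label{lem:parity}
Let $h=1-5\ell$.
For all sufficiently small $\ell>0$ and all $1\le k\le N-1$, the number $S_k-Tq_h(k)$ is positive if $k$ is even and negative if $k$ is odd.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:horizon}(ii)]
Let $h=1-5\ell$.
A success raises the log-odds of $h$ against $\ell$ by $L_+=\log(h/\ell)$, and a failure lowers them by $L_-=\log((1-\ell)/(5\ell))$.
As $\ell\to0$, we have $L_+\to\infty$ and $L_+-L_-\to\log5$.
So we can fix $\ell$ such that Lemma~\ref{lem:parity} applies and $L_-/L_+$ is an irrational number in $(1-1/N,1)$.
A nonempty history of length at most $N$ then strictly raises the odds of $h$ if it has at least as many successes as failures, and strictly lowers them otherwise.

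By Lemma~\ref{lem:parity}, we can fix $p$ so close to one that
\[
u_k:=S_k-Tq_h(k)-T\,\frac{(1-p)\ell}{ph}\,q_\ell(k)
\]
has the sign of $(-1)^k$ for $1\le k\le N-1$.
For $p'>p$ let
\[
A=(1-\varepsilon)\pi_{p'}+\varepsilon\delta_0,\qquad B=\pi_p,\qquad\text{where}\quad\frac\varepsilon{1-\varepsilon}=\frac{(p'-p)(h-\ell)T}{ph}.
\]
Then $A\to B$ as $p'\downarrow p$.

Draw in advance a sequence of outcomes for each arm, and let $\tau_A$ and $\tau_B$ be the corresponding values of $\tau$.
Consider the strategy that pulls $A$ for $\tau_A$ periods, then pulls $B$ for $\tau_B$ periods, and then plays optimally.
Consider also the strategy with the two spells in the opposite order and the same continuation.
Both are cut off at the horizon $n\le N$.
If $A=B$, Lemma~\ref{lem:myopic} shows that every pull within the two spells, other than the very first pull of the strategy, is strictly optimal.
There are finitely many histories, so by continuity this remains true when $p'$ is close to $p$.
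For such $p'$ the two strategies attain $Q_n(A,B)$ and $Q_n(B,A)$.

If $\tau_A+\tau_B\le n$, the two strategies pull $A$ equally often.
Otherwise the first pulls it $\min\{\tau_A,n\}$ times and the second $n-\min\{\tau_B,n\}$ times.
In both cases the difference is the number of pairs $(i,j)$ of nonnegative integers with $i+j=n-1$, $i<\tau_A$, and $j<\tau_B$.
A strategy that pulls $A$ a random number $M$ of times earns $\E[\theta_AM+\theta_B(n-M)]$.
Writing $k=n-1$, and noting that $q_0(i)=0$ for $i\ge1$, we obtain
\begin{align*}
\Delta_n(A,B)&=\sum_{i+j=k}\E\bigl[(\theta_A-\theta_B)\,q_{\theta_A}(i)\,q_{\theta_B}(j)\bigr]\\
&=(1-\varepsilon)(p'-p)(h-\ell)S_k-\varepsilon\bigl[ph\,q_h(k)+(1-p)\ell\,q_\ell(k)\bigr]\\
&=(1-\varepsilon)(p'-p)(h-\ell)\,u_k .
\end{align*}
So the advantages have the required signs.

It remains to make $B$ a posterior of $A$.
After $i\ge1$ successes and $j\ge0$ failures, the posterior of $A$ is $\pi_{p''}$, where the log-odds of $p''$ are those of $p'$ plus $iL_+-jL_-$.
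These increments are dense in $\mathbb R$ because $L_-/L_+$ is irrational.
Choose $(i,j)$ with $p''$ so close to $p$ that the finitely many strict inequalities persist, and replace $B$ by $\pi_{p''}$.
\end{proof}

\begin{remark}
The atoms are inessential.
With $(i,j)$ held fixed, $A$ can be replaced by any sufficiently close prior with a smooth positive density, and $B$ by the corresponding posterior.
\end{remark}

\section{Extensions and Discussion}
\label{sec:ext}

\paragraph{Normal Rewards.}
The mechanism of Section~\ref{sec:weight} does not depend on outcomes being discrete.
Suppose that an arm with parameter $\theta$ pays independent $N(\theta,1)$ rewards and that the objective is the expected total reward.
The prior with mean $y\in\mathbb R$ and weight $t$ is now $N(y,1/t)$, and reversals are defined as before.

\begin{proposition}
\label{prop:normal}
In the normal model, for every $n\ge3$ and all sufficiently small $s>0$, there is a reversal against $N(0,1/s)$ at horizon $n$.
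\end{proposition}

With unbounded rewards, a decision-maker who starts with the established arm does sometimes switch.
The proof shows that her gain from doing so is exponentially smaller than the value of holding that arm in reserve.

\paragraph{Robustness.}
The Bernoulli counterexamples consist of finitely many strict inequalities between continuous functions.
They therefore survive small changes in the priors and mild discounting within the horizon.
They also survive the addition of further arms with sufficiently small means.
In particular, an optimal arm can cease to be optimal when it is given both a strictly higher mean and a strictly lower weight.

\paragraph{What Remains Open.}
We do not know whether monotonicity in the horizon holds when both priors are beta.
Nor do we know whether monotonicity in the weight holds when the arm being varied is the less-known one of the two throughout.
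Either restricted property would still imply Berry's conjecture for beta priors.
Theorems~\ref{thm:weight}--\ref{thm:horizon} show that a proof of either must use the restriction.

\appendix
\section{Omitted Proofs}

\paragraph{Proof of Proposition~\ref{prop:basic}, parts (1) and (4).}
There are finitely many deterministic strategies, and the payoff of each is a polynomial in the first $n$ moments of the two priors.
This gives continuity.
For $n\ge2$, since $V_{n-1}(A',B)=Q_{n-1}(B,A')+\Delta^+_{n-1}(A',B)$,
\[
Q_n(A,B)=x+y+\E\,V_{n-2}(A',B')+\E\,\Delta^+_{n-1}(A',B).
\]
Subtracting the same identity with the arms exchanged gives \eqref{eq:rec}.

By part (2), the continuous function $\Delta_n(A,\delta_y)$ is positive for $y<\Lambda_n(A)$ and negative for $y>\Lambda_n(A)$, so $\Lambda_n$ is continuous.
At $y=\Lambda_n(A)$ we have $ny=V_n(A,\delta_y)\ge nx$.
If $y\le\Lambda_n(A)$, then $ny\le Q_n(A,\delta_y)\le x+(n-1)\E\max\{\theta_A,y\}$, which is \eqref{eq:info}.
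\qed

\paragraph{Proof of Lemma~\ref{lem:odds}.}
Since $\max\{\theta_A,\theta_B\}\le\theta_A+\theta_B-\theta_A\theta_B$,
\[
Q_m(A,B)\le x+(m-1)(x+y-xy)=my+\bigl[mx(1-y)-y(1-x)\bigr].
\]
Under the hypothesis the bracket is nonpositive, whereas $Q_m(B,A)\ge my$.
If $A=x\delta_1+(1-x)\delta_0$ and $B=\delta_y$, one pull reveals $\theta_A$ and the bound is attained.
A positive bracket then gives $V_m>my$, so $y<\Lambda_m(A)$.
A negative bracket shows that $A$ is not optimal, so $y>\Lambda_m(A)$.
\qed

\paragraph{Proof of Lemma~\ref{lem:rate}.}
There are constants $K,K'>0$, depending only on $(a,b)$, such that $\Prob(1-\theta_A<\lambda)\le K\lambda^b$ for $\lambda\in[0,1]$ and $\E\,\theta_A^k\ge K'k^{-b}$ for $k\ge1$.
Applying \eqref{eq:info} at $y=1-\lambda_n$ gives $1-x-\lambda_n\le Kn\lambda_n^{1+b}$.
So either $\lambda_n\ge(1-x)/2$ or $\lambda_n^{1+b}\ge(1-x)/(2Kn)$.
This proves the lower bound.

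For the upper bound let $\lambda=c_2n^{-\alpha}$, $y=1-\lambda$, and $k=\lceil2b/\lambda\rceil$.
For fixed $c_2$ and large $n$, we have $\lambda<1$ and $k\le3b/\lambda\le n/2$.
Against $\delta_y$, pull $A$ until it fails or has produced $k$ successes.
In the first case switch to $\delta_y$ for good, and in the second stay with $A$ for good.
Relative to the payoff $ny$, the initial phase loses at most one, because it contains at most one failure.
After $k$ successes, the mean of $A$ exceeds $y$ by $\lambda-b/(a+b+k)\ge\lambda/2$.
Thus
\[
V_n(A,\delta_y)-ny\ge-1+K'k^{-b}\,\frac n2\,\frac\lambda2\ge-1+\frac{K'c_2^{1+b}}{4(3b)^b}.
\]
Fix $c_2$ so that the right side is positive.
By Proposition~\ref{prop:basic}(2), $y<\Lambda_n(A)$, that is, $\lambda_n<c_2n^{-\alpha}$, for all large $n$.
Enlarging $c_2$ covers the remaining $n$.
\qed

\paragraph{Proof of Lemma~\ref{lem:stop}.}
Write $\lambda=\lambda_n$, $y=1-\lambda$, and $C=\Beta(w-\beta,\beta)$.
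Then $w=a+b+j\ge n/2$ and $\beta\ge(1+\gamma)\lambda w$.
Let $r=\lfloor\gamma\lambda w/2\rfloor$, so that $\beta-r\ge(1+\gamma/2)\lambda w$.
For $\theta\sim C$, Markov's inequality gives
\[
\Prob(1-\theta<\lambda)\le\lambda^r\,\E(1-\theta)^{-r}=\lambda^r\prod_{i=1}^r\frac{w-i}{\beta-i}\le(1+\gamma/2)^{-r}.
\]
By Lemma~\ref{lem:rate}, $r\ge\gamma c_1n^{1-\alpha}/4-1$, whatever the posterior $C$.
Hence, for large $n$,
\[
n\,\E(\theta-y)^+\le n\lambda(1+\gamma/2)^{-r}<\gamma\lambda\le y-\mean(C).
\]
So \eqref{eq:info} fails for $C$ at horizon $n-j$, and $y>\Lambda_{n-j}(C)$.
\qed

\paragraph{Proof of Lemma~\ref{lem:path}.}
Write $\lambda=\lambda_n$ and $j_0=\lceil n/2\rceil$.
For $i<j_0$, let $A_{i+1}=\phi A_i$ if $\mean(\phi A_i)\ge y$, and let $A_{i+1}=\sigma A_i$ otherwise.
For $i\ge j_0$, let $A_{i+1}=\phi A_i$.
By induction, $y\le\Lambda_{n-i}(A_i)$ for all $i\le j_0$.
After a success this follows from Proposition~\ref{prop:basic}(3), and after a failure it holds because the break-even value is at least the mean.

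Let $e_i=(a+b+i)(\mean(A_i)-y)$.
We have $e_0\le0$.
A success adds $\lambda$ to $e_i$, and a failure subtracts $y$.
A success is chosen only when $e_i<y$, so $e_{j_0}<y+\lambda=1$.
With $j_1=j_0+\lfloor n/5\rfloor$, it follows that for large $n$
\[
\mean(A_{j_1})-y\le\frac{1-y\lfloor n/5\rfloor}{a+b+n}\le-\gamma\lambda,
\]
since the middle term tends to $-1/5$ and $\lambda\to0$.
Lemma~\ref{lem:stop} gives $y>\Lambda_{n-j_1}(A_{j_1})$.

Let $j$ be the first index with $y>\Lambda_{n-j}(A_j)$.
Then $j_0<j\le j_1\le3n/4$ for large $n$, and $A_0,\dots,A_j$ is a stopping path.
Since $j-1\ge n/2$ and $y\le\Lambda_{n-j+1}(A_{j-1})$, Lemma~\ref{lem:stop} gives $\mean(A_{j-1})>y-\gamma\lambda$.
The last failure lowers the mean by at most $1/j\le2/n$, which is below $\gamma\lambda$ for large $n$ by Lemma~\ref{lem:rate}.
\qed

\paragraph{Proof of Lemma~\ref{lem:myopic}.}
We prove the claim by induction, together with the statement that $\Delta_n(\pi_p,\pi_{p'})$ is nondecreasing in $p$.
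By antisymmetry it is then nonincreasing in $p'$ and zero when $p=p'$.
The case $n=1$ is clear.

For $n\ge2$, let $\Phi(p,p')=\E\,\Delta^+_{n-1}((\pi_p)',\pi_{p'})$, so that $\Delta_n(\pi_p,\pi_{p'})=\Phi(p,p')-\Phi(p',p)$.
The posterior probability of $h$ after one pull is stochastically increasing in $p$.
By the induction hypothesis, $\Phi$ is therefore nondecreasing in its first argument and nonincreasing in its second.
This gives monotonicity.
Now let $p>p'$ and $g=\Delta_{n-1}(\sigma\pi_{p'},\pi_{p'})>0$.
Then
\[
\Phi(p,p')\ge\mean(\pi_p)\,g>\mean(\pi_{p'})\,g=\Phi(p',p')\ge\Phi(p',p).
\]
Hence $\Delta_n(\pi_p,\pi_{p'})>0$.
\qed

\paragraph{Proof of Lemma~\ref{lem:parity}.}
Let $C_m$ be the $m$th Catalan number.
All error terms refer to $\ell\to0$ with $N$ fixed.
Counting ballot sequences gives $\Prob_\theta(\tau=2m+1)=C_m\theta^m(1-\theta)^{m+1}$ and
\[
q_\ell(j)=C_{\lceil j/2\rceil}\,\ell^{\lceil j/2\rceil}\bigl(1+O(\ell)\bigr).
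\]
Since $1-h=5\ell$, we have $\Prob_h(i<\tau\le k)=O(\ell^{\lceil i/2\rceil+1})$.
If $i=2m<k$, this probability equals $C_m(5\ell)^{m+1}(1+O(\ell))$.
By the definitions of $S_k$ and $T$,
\[
S_k-Tq_h(k)=\sum_{j=1}^kq_\ell(j)\,\Prob_h(k-j<\tau\le k)-q_h(k)\sum_{j=k+1}^{N+1}q_\ell(j),
\]
where $q_h(k)=1+O(\ell)$.

If $k=2m-1$, the first sum is $O(\ell^{m+1})$ and the second is $C_m\ell^m+O(\ell^{m+1})$.
The difference is negative for small $\ell$.

If $k=2m$ with $m\ge1$, the terms of the first sum with $j$ odd are $O(\ell^{m+2})$.
The terms with $j=2i$ contribute to the coefficient of $\ell^{m+1}$ the amount
\[
\sum_{i=1}^mC_iC_{m-i}5^{m-i+1}\ge5\sum_{i=1}^mC_iC_{m-i}=5(C_{m+1}-C_m).
\]
The second sum is $2C_{m+1}\ell^{m+1}+O(\ell^{m+2})$.
Since $C_{m+1}\ge2C_m$ for $m\ge1$, the leading coefficient of the difference is at least $3C_{m+1}-5C_m>0$.
\qed

\paragraph{An Auxiliary Result.}
Let $\mu_k$ and $\nu_k$ denote the $k$th moments of $A$ and $B$, with $\mu_0=\nu_0=1$.
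The following is an instance of variation diminishing \citep{Karlin}.

\begin{lemma}
\label{lem:moments}
Let $A$ be less known than $B$, and let $0\le i<j<k$.
If $\nu_j/\mu_j\le\nu_i/\mu_i$, then $\nu_k/\mu_k\le\nu_j/\mu_j$.
\end{lemma}

\begin{proof}
Let $f$ be the density of $B$ with respect to $A$, and let $c=\nu_j/\mu_j$.
The set $\{f>c\}$ is an interval.
If it is contained in $\{0\}$, then $\nu_k\le c\mu_k$.
Otherwise let $[u,v]$ be its closure, with $v>0$.
As a function of $\theta^{k-i}$, the quantity $\theta^{j-i}$ is increasing, concave, and zero at zero.
Take its chord through the points corresponding to $\theta=u$ and $\theta=v$, or its tangent if $u=v$.
This line has an intercept $e_0\ge0$ and a slope $e_1>0$.
The function $g(\theta)=\theta^j-e_0\theta^i-e_1\theta^k$ vanishes at $u$ and $v$, is nonnegative between them, and is nonpositive elsewhere.
Hence
\[
0\le\int(f-c)\,g\,dA=-e_0(\nu_i-c\mu_i)-e_1(\nu_k-c\mu_k).
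\]
Since $\nu_i\ge c\mu_i$, we get $\nu_k\le c\mu_k$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:horizon}(i).}
Write $x_\sigma=\mu_2/x$ and $y_\sigma=\nu_2/y$ for the posterior means after a success.
By \eqref{eq:rec},
\begin{equation}
\label{eq:two}
\Delta_2(A,B)=\E(X_1-y)^+-\E(Y_1-x)^+.
\end{equation}

\emph{From horizon one to two.}
If $x\ge y$, Lemma~\ref{lem:moments} gives $\nu_2/\mu_2\le y/x\le1$.
Also $\mu_2\ge x^2\ge xy$.
Thus
\begin{equation}
\label{eq:second}
\mu_2\ge\nu_2,\qquad\mu_2\ge xy,\qquad e:=y\mu_2-x\nu_2\ge0 .
\end{equation}
After a failure $Y_1\le y\le x$, so $\Delta_2(A,B)\ge(\mu_2-xy)-(\nu_2-xy)^+\ge0$.

\emph{From horizon two to three.}
Suppose $\Delta_2(A,B)\ge0$.
We first check that \eqref{eq:second} also holds when $x<y$.
In that case \eqref{eq:two} gives
\[
(\mu_2-xy)^+=\E(X_1-y)^+\ge\E(Y_1-x)^+\ge\max\{y-x,\ \nu_2-xy\}>0,
\]
which implies all three inequalities.
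In either case, Lemma~\ref{lem:moments} applied to $(0,2,3)$ gives $\mu_3\ge\nu_3$.

Replacing $B$ by $\phi B$ weakly lowers $y$ and makes $Y_1$ stochastically smaller.
By \eqref{eq:two}, $\Delta_2(\phi B,A)\le\Delta_2(B,A)\le0$.
Hence
\[
\Delta_3(A,B)\ge x\,\Delta_2^+(\sigma A,B)-y\,\Delta_2^+(\sigma B,A),
\]
and it suffices to show that $x\,\Delta_2(\sigma A,B)\ge y\,\Delta_2(\sigma B,A)$.
By \eqref{eq:two}, the difference of these two quantities is
\[
U_A-U_B+y\,\E(X_1-y_\sigma)^+-x\,\E(Y_1-x_\sigma)^+,
\]
where
\begin{align*}
U_A&=x\,\E\bigl[(X_2-y)^+\mid\text{first pull succeeds}\bigr]=\max\{0,\ \mu_3-y\mu_2,\ \mu_2-xy\},\\
U_B&=y\,\E\bigl[(Y_2-x)^+\mid\text{first pull succeeds}\bigr]=\max\{0,\ \nu_3-x\nu_2,\ \nu_2-xy\}.
\end{align*}
Since $x_\sigma\ge y$ by \eqref{eq:second},
\[
y\,\E(X_1-y_\sigma)^+-x\,\E(Y_1-x_\sigma)^+\ge xy(x_\sigma-y_\sigma)^+-xy(y_\sigma-x_\sigma)^+=e .
\]
Finally, $U_A+e$ is at least $0$, at least $\mu_3-x\nu_2\ge\nu_3-x\nu_2$, and at least $\mu_2-xy\ge\nu_2-xy$.
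So $U_A+e\ge U_B$.
\qed

\paragraph{Proof of Theorem~\ref{thm:weight}(i).}
The case $n=1$ is immediate.
For the arm $B(y,u)$ we have $Y_1=(uy+Z)/(u+1)=y+(Z-y)/(u+1)$, where $Z$ is Bernoulli with mean $y$.
So $Y_1$ increases stochastically in $y$ and decreases in the convex order in $u$.
By \eqref{eq:two}, for every prior $C$,
\begin{equation}
\label{eq:mono}
\Delta_2(B(y,u),C)\ \text{ is nondecreasing in $y$ and nonincreasing in $u$.}
\end{equation}
This settles $n=2$.

For $n=3$, write $A=B(x,s)$, $B=B(y,t)$, and $\bar B=B(y,\bar t)$, and suppose $\Delta_3(\bar B,A)\ge0$.

\emph{Case 1: $\Delta_2(\phi\bar B,A)\le0$.}
Here $\Delta_3(\bar B,A)=y\,\Delta_2^+(\sigma\bar B,A)-\E\,\Delta_2^+(A',\bar B)$.
The prior $\sigma B$ has a higher mean and a lower weight than $\sigma\bar B$.
So \eqref{eq:mono} gives $\Delta_2(\sigma B,A)\ge\Delta_2(\sigma\bar B,A)$, and it also gives $\Delta_2(A',B)\le\Delta_2(A',\bar B)$.
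Hence $\Delta_3(B,A)\ge\Delta_3(\bar B,A)\ge0$.

\emph{Case 2: $\Delta_2(\phi\bar B,A)>0$ and $t\le s$.}
By \eqref{eq:mono}, $\Delta_2(B,A)>0$.
Since $B$ is less known than $A$, Theorem~\ref{thm:horizon}(i) gives $\Delta_3(B,A)\ge0$.

\emph{Case 3: $\Delta_2(\phi\bar B,A)>0$ and $t>s$.}
Now $A$ is less known than $\phi\bar B$ and is not optimal against it at horizon two.
By Theorem~\ref{thm:horizon}(i), $x<\mean(\phi\bar B)<y$.
For $u\in\{t,\bar t\}$, the arm $B(y,u)$ therefore has $Y_1\ge yu/(u+1)\ge xs/(s+1)=\mean(\phi A)$.
Let $x_\sigma=\mean(\sigma A)$, and let $U_A$ be as in the previous proof, so that $U_A$ does not depend on $u$.
By \eqref{eq:two},
\begin{align*}
\psi(u)&:=\E\,\Delta_2\bigl(B(y,u)',A\bigr)-x\,\Delta_2\bigl(\sigma A,B(y,u)\bigr)\\
&=\E(Y_2-x)^+-x\,\E(x_\sigma-Y_1)^+-U_A+x\,\E(Y_1-x_\sigma)^+\\
&=\E(Y_2-x)^++x(y-x_\sigma)-U_A .
\end{align*}
Here $Y_2=y+(R-2y)/(u+2)$, where $R\in\{0,1,2\}$ has mean $2y$ and $\Prob(R=1)=2y(1-y)u/(u+1)$.
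Thus $Y_2$ decreases in the convex order in $u$, and $\psi(t)\ge\psi(\bar t)$.

By \eqref{eq:mono} and the hypothesis of this case, both posteriors of $\bar B$ are strictly optimal against $A$ at horizon two.
So \eqref{eq:rec} gives $\psi(\bar t)\ge\Delta_3(\bar B,A)\ge0$.
By \eqref{eq:mono} again, $\Delta_2(\phi A,B)\le\Delta_2(A,B)<0$, and therefore
\[
\Delta_3(B,A)=\E\,\Delta_2^+(B',A)-x\,\Delta_2^+(\sigma A,B).
\]
If the last term vanishes, this is nonnegative.
Otherwise it is at least $\psi(t)\ge0$.
\qed

\paragraph{Proof of Proposition~\ref{prop:normal}.}
Proposition~\ref{prop:basic}(2) holds in the normal model \citep[Section~5]{YuE}.
The inequalities $\Lambda_n\ge x$ and \eqref{eq:info} follow as before.
We use two further bounds.
First, $Q_m(A,N(y,1/t))$ and $Q_m(N(y,1/t),A)$ are $m$-Lipschitz in $y$, as is seen by translating the rewards of the second arm.
Second, each is within $m/\sqrt t$ of the corresponding value with $\delta_y$ in place of $N(y,1/t)$.
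Indeed, crediting $y$ instead of $\theta_B$ for every pull of that arm changes the payoff of any strategy by at most $m\,\E|\theta_B-y|$, and its observations then serve only as independent randomization.

Let $A=N(0,1/s)$ and $F_m(z)=Q_m(A,\delta_z)-mz$.
The function $F_m$ vanishes at $\Lambda_m(A)$, and its slopes lie in $[-m,-1]$.
Committing to an arm after the first pull gives a lower bound on $F_m$, and learning $\theta_A$ at the first pull gives an upper bound:
\[
-z+(m-1)\,\E(X_1-z)^+\le F_m(z)\le-z+(m-1)\,\E(\theta_A-z)^+,\qquad X_1\sim N\Bigl(0,\frac1{s(s+1)}\Bigr).
\]
Let $Z$ be standard normal.
These bounds show that, as $s\to0$, $\sqrt s\,\Lambda_m(A)$ converges to the root of $z=(m-1)\E(Z-z)^+$.
This root is strictly increasing in $m$.
Hence, for all small $s$, the value $y=\Lambda_n(A)$ satisfies $y-\Lambda_m(A)\ge4\sqrt n$ for every $m<n$.
Fix such an $s$, put $B=N(y,1/t)$, and let $t\to\infty$.

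\emph{Starting with $B$.}
Let $B_k$ be the posterior after $k$ pulls.
Iterating $V_m(A,B_k)=Q_m(B_k,A)+\Delta_m^+(A,B_k)$ gives
\[
Q_n(B,A)=ny+\sum_{k=1}^{n-1}\E\,\Delta^+_{n-k}(A,B_k).
\]
Since $Q_m(B_k,A)\ge mY_k$, we have $\Delta_m(A,B_k)\le F_m(Y_k)+n/\sqrt t$.
For $m<n$ and $t\ge n$, the bounds on the slopes of $F_m$ then yield
\[
\Delta_m^+(A,B_k)\le n\bigl(\Lambda_m(A)+n/\sqrt t-Y_k\bigr)^+\le n\bigl(y-3\sqrt n-Y_k\bigr)^+ .
\]
The variable $Y_k$ is normal with mean $y$ and standard deviation at most $\sqrt n/t$.
Hence $Q_n(B,A)-ny=O(e^{-9t^2/2})$.

\emph{Starting with $A$.}
Let $G$ be the event that $X_i>y$ for $1\le i\le n-3$ and $X_{n-2}\in[y-2,y-1]$.
It has positive probability, which does not depend on $t$.
Take an optimal strategy against $\delta_y$ that starts with $A$, ignores the outcomes of the known arm, and stays with that arm once it switches.
Against $B$ it also earns $ny$.
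On $G$ it pulls $A$ for the first $n-2$ periods and then switches, by \eqref{eq:info}, because the posterior standard deviation of $\theta_A$ is below one.
Modify it on $G$ by giving the last pull to the arm with the higher posterior mean.
This shows that
\[
Q_n(A,B)-ny\ge\Prob(G)\,\E(y-2-Y_1)^+=e^{-2t^2(1+o(1))},
\]
since $Y_1\sim N\bigl(y,1/(t(t+1))\bigr)$.

Comparing the two estimates gives $\Delta_n(B,A)<0$ for large $t$.
Fix such a $t$ and take $\tilde y$ slightly above $y$.
By the two bounds stated at the start, $\Delta_n(N(\tilde y,1/t),A)<0<\Delta_n(N(\tilde y,1/\bar t),A)$ for all large $\bar t$.
\qed

\end{document}
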